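\documentclass[12pt,oneside,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\fr}{\mathfrak}
\newcommand{\op}{\operatorname}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\CC}{\mathbb C}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corol}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\begin{document}
\title[Geodesic orbit metrics on reductive Lie groups]{Geodesic orbit metrics on reductive Lie groups are naturally reductive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a left-invariant Riemannian metric on a connected Lie group with reductive Lie algebra is geodesic orbit if and only if it is naturally reductive. This covers all compact and all semisimple Lie groups, with no assumption on the isometry group. In particular, the left-invariant geodesic orbit metrics on a compact simple Lie group are exactly the metrics of D'Atri and Ziller, and every compact Einstein Lie group that is not naturally reductive fails to be geodesic orbit. We also determine the $G\times K$-geodesic orbit metrics on a reductive Lie group $G$ for an arbitrary Lie subgroup $K$. The proofs rely on invariant theory and involve no case analysis.
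\end{abstract}
\maketitle

\section{Introduction}

A Riemannian manifold is a \emph{geodesic orbit manifold}, or \emph{g.o. manifold}, if each of its geodesics is an orbit of a one-parameter group of isometries (\cite{KoVa}). The basic examples are the \emph{naturally reductive manifolds}, for which the generator of that group can be chosen to depend linearly on the initial velocity (Definition \ref{defs}). The two classes are different. Kaplan found left-invariant g.o. metrics on nilpotent Lie groups that are not naturally reductive (\cite{Ka}), and there are compact examples among the flag manifolds (\cite{AlAr}).

On compact simple Lie groups, the left-invariant naturally reductive metrics were classified by D'Atri and Ziller (\cite{DaZi}). The corresponding classification of g.o. metrics has remained open (see \cite{SoG2}), and it depends on the following question.

\begin{question}\label{question} Is every left-invariant g.o. metric on a compact simple Lie group naturally reductive?\end{question}

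\noindent One motivation comes from Einstein metrics. D'Atri and Ziller asked for compact Einstein Lie groups that are not naturally reductive, and many are now known. Nikonorov asked for compact Einstein Lie groups that are not geodesic orbit, and gave the first example (\cite{NikEin}). Further examples were found in \cite{CheCheDe}, \cite{LuTaXu} and \cite{So}.

Several cases of Question \ref{question} have been settled. By the Ochiai--Takahashi theorem (\cite{Ot}), the connected isometry group of a compact simple Riemannian Lie group $(G,g)$ is locally $G\times K$, where the subgroup $K$ acts by right translations. Chen, Chen and Wolf treated the case where $G/K$ is a flag manifold (\cite{CheCheWo}). The work closest to ours is that of Souris (\cite{So}). He proved that a $G\times K$-g.o. metric is naturally reductive if $K$ is \emph{regular}, meaning that its Lie algebra is normalized by a Cartan subalgebra. He reached the same conclusion for the wider class of \emph{weakly regular} subgroups, provided that all $G$-g.o. metrics on the quotient of $G$ by the connected normalizer of $K$ are standard. Later he answered Question \ref{question} for the group $G_2$ (\cite{SoG2}). Recently, Chen, Chen, Yan and Zhu classified the $G$-g.o. metrics on all spaces $G/H$ with $G$ compact and simple (\cite{CCYZ}). Their result decides when the proviso of Souris holds, but it does not apply to the non-simple transitive group $G\times K$. For products of isomorphic compact simple groups, Nikolayevsky and Nikonorov treated the Ledger--Obata spaces (\cite{NiNi}).

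We answer Question \ref{question} affirmatively, and we show that neither simplicity nor compactness is needed. Call a Lie group \emph{reductive} if its Lie algebra is the direct sum of its center and a semisimple ideal. Our main result is the following.

\begin{theorem}\label{main} Let $G$ be a connected reductive Lie group and let $g$ be a left-invariant Riemannian metric on $G$. Then $(G,g)$ is a geodesic orbit manifold if and only if it is naturally reductive. In that case, it is naturally reductive with respect to the identity component of its isometry group.\end{theorem}

For compact simple groups, the classification reads as follows.

\begin{corol}\label{simple} Let $G$ be a connected compact simple Lie group and let $Q$ be the negative of the Killing form of its Lie algebra $\fr{g}$. Let $g$ be a left-invariant metric with inner product $\langle\ ,\ \rangle$, and let $\fr{k}$ be the subalgebra of all $W\in\fr{g}$ for which $\ad_W$ is skew-symmetric with respect to $\langle\ ,\ \rangle$. Then $(G,g)$ is a g.o. manifold if and only if
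\begin{equation}\label{DZ}
\langle\ ,\ \rangle=(\ ,\ )|_{\fr{z}(\fr{k})}+\lambda_1Q|_{\fr{k}_1}+\cdots+\lambda_sQ|_{\fr{k}_s}+\lambda Q|_{\fr{m}}.
\end{equation}
Here $(\ ,\ )$ is an inner product on the center of $\fr{k}$, the $\fr{k}_i$ are the simple ideals of $\fr{k}$, the space $\fr{m}$ is the $Q$-orthogonal complement of $\fr{k}$, and $\lambda_1,\dots,\lambda_s,\lambda>0$.\end{corol}

Theorem \ref{main} also shows that the question of Nikonorov is equivalent to that of D'Atri and Ziller.

\begin{corol}\label{einstein} A connected compact Einstein Lie group that is not naturally reductive is not a g.o. manifold.\end{corol}

\noindent This includes the non-naturally reductive Einstein metrics of \cite{YanDen} attached to the triple $(\fr{so}(8),\fr{so}(7),\fr{g}_2)$, which were left undecided in \cite{So}.

\begin{remark} The examples in \cite{Ka} show that Theorem \ref{main} fails if the word ``reductive'' is removed from the hypothesis on $G$. Those in \cite{AlAr} show that it fails if $G$ is replaced by a homogeneous space of $G$, even when $G$ is compact and simple.\end{remark}

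\subsection{Overview of the proof and additional characterization results}

We write the g.o. condition in terms of the inverse of the metric endomorphism. For a semisimple group, it then says that a certain linear map sends each vector $X$ into the sum of a fixed subalgebra $\fr{k}$ and the centralizer of $X$. For regular $X$, the centralizer is spanned by the gradients of the basic invariant polynomials. We show that, after complexification, these gradients are linearly independent modulo $\fr{k}$ outside a set of codimension at least two. The coefficients of the linear map with respect to the gradients are therefore polynomials, and a comparison of degrees leaves only the quadratic invariants (Theorem \ref{rigid}). This gives the following result, in which $K$ is arbitrary. The metric endomorphism is defined in Section \ref{secprel}.

\begin{theorem}\label{GK} Let $G$ be a connected reductive Lie group, let $K$ be a Lie subgroup with Lie algebra $\fr{k}$, and let $g$ be a $G\times K$-invariant Riemannian metric on $G$ with metric endomorphism $\Lambda$. The following are equivalent.
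\begin{enumerate}
\item[(i)] $(G,g)$ is $G\times K$-geodesic orbit.
\item[(ii)] $(G,g)$ is $G\times K$-naturally reductive.
\item[(iii)] $\Lambda^{-1}=C+E$, where $C\in\op{End}(\fr{g})$ is $\ad_{\fr{g}}$-equivariant and $E\in\op{End}(\fr{g})$ takes values in $\fr{k}+\fr{z}(\fr{g})$.
\end{enumerate}
\end{theorem}

The method comes from two sources. In Hamiltonian terms, the energy of a g.o. metric Poisson commutes with all invariant functions on the cotangent bundle (see \cite{Jo}, \cite{To}). On the algebraic side, Knop studied the centralizer $U(\fr{g})^{\fr{k}}$ of a reductive subalgebra in the enveloping algebra through its associated graded algebra, and showed that its center is generated by the centers of $U(\fr{g})$ and $U(\fr{k})$ (\cite{Kn90}, \cite{Kn94}). Theorem \ref{rigid} is a variant of the degree two part of the Poisson version of Knop's result. We claim no novelty for that version or for the use of a codimension two estimate. We need the statement for affine maps that are not assumed to be gradients of invariant functions, so we give a complete proof.

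If $G$ is not simple, then its connected isometry group need not consist of products of left and right translations. To handle this we use the following structural result, which does not require the g.o. property.

\begin{theorem}\label{ideal} Let $g$ be a left-invariant Riemannian metric on a connected reductive Lie group $G$. Let $\fr{l}$ be the Lie algebra of the isometry group of $(G,g)$ and let $\fr{h}$ be the isotropy subalgebra at the identity. Then $\fr{l}$ has an ideal $\fr{n}$, isomorphic to $\fr{g}$, such that $\fr{l}=\fr{h}\oplus\fr{n}$ as vector spaces.\end{theorem}

For compact $G$ this is due to Ozeki (\cite{Oz}), and the fact that the non-compact simple ideals of $\fr{g}$ are ideals of $\fr{l}$ is due to Gordon (\cite{Go80}, \cite{Go82}). We give a short proof that also allows a non-compact center. In that case $\fr{h}$ may act on $\fr{n}$ by outer derivations (Example \ref{outer}), so the proof of Theorem \ref{main} needs more than Theorem \ref{GK}.

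\subsection{Structure of the paper}
Section \ref{secprel} fixes the notation and gives algebraic criteria for the g.o. property and for natural reductivity. Section \ref{secalg} contains the invariant-theoretic results. Theorem \ref{ideal} is proved in Section \ref{seciso} and Theorem \ref{main} in Section \ref{secmain}. In Section \ref{secappl} we prove Theorem \ref{GK} and the corollaries, and we describe the g.o. metrics on compact and on semisimple groups up to local isometry.

\section{Preliminaries on invariant metrics and geodesic orbit manifolds}\label{secprel}

\subsection{Left-invariant and $G\times K$-invariant metrics}
Lie algebras are denoted by the corresponding Gothic letters. We write $\fr{z}(\fr{a})$ for the center of a Lie algebra $\fr{a}$, and $\fr{c}_{\fr{a}}(X)$ for the set of elements of $\fr{a}$ that commute with $X$. The sign $\oplus$ denotes a direct sum of vector spaces.

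Let $G$ be a connected reductive Lie group. Fix a non-degenerate $\Ad$-invariant symmetric bilinear form $Q$ on $\fr{g}$, which need not be definite. A left-invariant Riemannian metric $g$ is given by an inner product $\langle\ ,\ \rangle$ on $\fr{g}$. Its \emph{metric endomorphism} is the invertible $Q$-symmetric operator $\Lambda$ defined by
\begin{equation}\label{metend}\langle X,Y\rangle=Q(\Lambda X,Y).\end{equation}
For a Lie subgroup $K$, let $G\times K$ act on $G$ by $(x,y)\cdot z=xzy^{-1}$. The metric is invariant under this action exactly when $\Ad_K$ preserves $\langle\ ,\ \rangle$.

We will use the observation that an endomorphism $C$ of a Lie algebra which commutes with all inner derivations satisfies
\begin{equation}\label{centroid}[X,CX]=C[X,X]=0.\end{equation}

\subsection{Geodesic orbit manifolds and naturally reductive manifolds}
Let a Lie group $L$ act transitively and isometrically on a connected Riemannian manifold $(M,g)$, with isotropy group $H$ at a point $o$. Any $\Ad_H$-invariant complement $\fr{m}$ of $\fr{h}$ in $\fr{l}$ is identified with $T_oM=\fr{l}/\fr{h}$, and so it carries an inner product $\langle\ ,\ \rangle$. A subscript $\fr{m}$ denotes the projection to $\fr{m}$ along $\fr{h}$.

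\begin{definition}\label{defs} The manifold $(M,g)$ is $L$-geodesic orbit if every geodesic is an orbit of a one-parameter subgroup of $L$. It is $L$-naturally reductive if $\fr{m}$ can be chosen so that $\langle[X,Y]_{\fr{m}},X\rangle=0$ for all $X,Y\in\fr{m}$. It is a g.o. manifold, respectively a naturally reductive manifold, if the corresponding property holds for some $L$.\end{definition}

A g.o. manifold is clearly $L$-g.o. when $L$ is the identity component of its isometry group. By the geodesic lemma of Kowalski and Vanhecke (\cite{KoVa}), $(M,g)$ is $L$-g.o. if and only if for each $X\in\fr{m}$ there is $D\in\fr{h}$ with
\begin{equation}\label{geolemma}\langle[D+X,Y]_{\fr{m}},X\rangle=0\quad\text{for all } Y\in\fr{m}.\end{equation}
Taking $D=0$, we see that $L$-naturally reductive manifolds are $L$-g.o. The next lemma adapts two standard criteria (compare \cite{AlAr}, \cite{KoVa}, \cite{NikEin}) to a complement that is an ideal.

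\begin{lemma}\label{criterion} Suppose that $\Ad_H$ has compact closure in $\op{GL}(\fr{l})$ and that $\fr{l}=\fr{h}\oplus\fr{n}$, where $\fr{n}$ is an $\Ad_H$-invariant ideal. Let $Q$ be a non-degenerate $\ad_{\fr{l}}$-invariant symmetric bilinear form on $\fr{n}$. Define $\Lambda\in\op{End}(\fr{n})$ by \eqref{metend} and put $A=\Lambda^{-1}$.
\begin{enumerate}
\item[(a)] $(M,g)$ is $L$-g.o. if and only if for each $P\in\fr{n}$ there is $D\in\fr{h}$ with
\begin{equation}\label{goeq}[D+AP,P]=0.\end{equation}
\item[(b)] If $D$ can be chosen as a linear function of $P$, then $(M,g)$ is $L$-naturally reductive.
\end{enumerate}
\end{lemma}

\begin{proof} For $X=AP$ and $Y\in\fr{n}$ we have
\[\langle[D+X,Y],X\rangle=Q([D+X,Y],P)=-Q(Y,[D+AP,P]).\]
Hence \eqref{geolemma}, with $\fr{m}=\fr{n}$, is equivalent to \eqref{goeq}. This proves (a).

For (b), consider the linear maps $\xi:\fr{n}\to\fr{h}$ such that $\langle[\xi X+X,Y],X\rangle=0$ for all $X,Y\in\fr{n}$. By assumption they form a non-empty affine subspace of $\op{Hom}(\fr{n},\fr{h})$. This subspace is preserved by the compact closure of $\Ad_H$, so averaging gives an $\Ad_H$-equivariant element $\xi$ of it. Put $\widehat X=X+\xi X$. Then $\fr{m}=\{\widehat X:X\in\fr{n}\}$ is an $\Ad_H$-invariant complement of $\fr{h}$, and $X\mapsto\widehat X$ is an isometry from $\fr{n}$ to $\fr{m}$. Modulo $\fr{h}$, the bracket $[\widehat X,\widehat Y]$ equals $[\xi X+X,Y]-[\xi Y,X]$. Since $\ad_{\xi Y}$ is skew-symmetric on $\fr{n}$, we obtain
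\[\langle[\widehat X,\widehat Y]_{\fr{m}},\widehat X\rangle=\langle[\xi X+X,Y],X\rangle-\langle[\xi Y,X],X\rangle=0.\qedhere\]
\end{proof}

Lemma \ref{criterion} applies to a $G\times K$-invariant metric on a reductive group $G$. Here $L=G\times K$, the group $H$ is the diagonal copy of $K$, and $\fr{n}=\fr{g}\oplus\{0\}$. The closure of $\Ad_H$ is compact because $\Ad_K$ preserves an inner product on $\fr{g}$. Equation \eqref{goeq} becomes
\begin{equation}\label{goeqK}[W+\Lambda^{-1}P,P]=0,\qquad P\in\fr{g},\quad W\in\fr{k}.\end{equation}

\section{Compactly embedded subalgebras and their properties}\label{secalg}

In this section $\fr{s}$ is a real semisimple Lie algebra with Killing form $B$. A subalgebra $\fr{k}$ is \emph{compactly embedded} if $\ad_{\fr{k}}$ consists of skew-symmetric operators for some inner product on $\fr{s}$. This property passes to the subalgebras of $\fr{k}$. It implies that $B$ is negative definite on $\fr{k}$. Hence $\fr{k}$ is a compact Lie algebra, and there is a $B$-orthogonal decomposition
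\[\fr{s}=\fr{k}\oplus\fr{m},\qquad[\fr{k},\fr{m}]\subseteq\fr{m},\]
with $B$ non-degenerate on $\fr{m}$. For $X\in\fr{s}^{\CC}$ we abbreviate $\fr{c}_{\fr{s}^{\CC}}(X)$ to $\fr{c}(X)$.

We use three classical facts about a complex semisimple Lie algebra of rank $r$. Recall that an element is \emph{regular} if its centralizer has dimension $r$.
\begin{enumerate}
\item[(F1)] There are finitely many nilpotent adjoint orbits (see \cite{CoMc}).
\item[(F2)] The non-regular elements form a Zariski closed set of codimension three (\cite{Ko}).
\item[(F3)] The algebra of invariant polynomials is freely generated by homogeneous polynomials $f_1,\dots,f_r$ of degree at least two. At a regular element, their gradients with respect to the Killing form are a basis of its centralizer (\cite[Theorem 9]{Ko}).
\end{enumerate}

\begin{lemma}\label{codim} Let $\fr{k}$ be a compactly embedded subalgebra that contains no non-zero ideal of $\fr{s}$. Then
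\[\Sigma=\{X\in\fr{s}^{\CC}:\fr{c}(X)\cap\fr{k}^{\CC}\neq\{0\}\}\]
is contained in a Zariski closed subset of $\fr{s}^{\CC}$ of codimension at least two.\end{lemma}

\begin{proof} The kernel of the action of $\fr{k}$ on $\fr{m}$ is an ideal of $\fr{k}$ that commutes with $\fr{m}$. It is therefore an ideal of $\fr{s}$, and so it is zero. Thus for $0\neq W\in\fr{k}^{\CC}$, the restriction of $\ad_W$ to $\fr{m}^{\CC}$ is non-zero. It is skew-symmetric for a non-degenerate symmetric form, so its rank is even. Consequently
\begin{equation}\label{ranktwo}\dim[W,\fr{m}^{\CC}]\geq2.\end{equation}

The subalgebra $\fr{d}=[\fr{k}^{\CC},\fr{k}^{\CC}]$ is semisimple, possibly zero. Hence it is the Lie algebra of a connected algebraic subgroup $\Gamma$ of the adjoint group of $\fr{s}^{\CC}$. For $0\neq W\in\fr{k}^{\CC}$ put $\Sigma_W=\Gamma\cdot\fr{c}(W)$. This set is the image of the variety
\[\{(W',X)\in(\Gamma\cdot W)\times\fr{s}^{\CC}:[W',X]=0\}\]
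under the second projection. The variety is a vector bundle of rank $\dim\fr{c}(W)$ over the orbit $\Gamma\cdot W$, whose dimension is $\dim[W,\fr{d}]=\dim[W,\fr{k}^{\CC}]$. By \eqref{ranktwo}, the Zariski closure of $\Sigma_W$ has dimension at most
\[\dim[W,\fr{k}^{\CC}]+\dim\fr{c}(W)=\dim\fr{s}^{\CC}-\dim[W,\fr{m}^{\CC}]\leq\dim\fr{s}^{\CC}-2.\]

It remains to cover $\Sigma$ by finitely many of the sets $\Sigma_W$. Let $\fr{t}$ be a maximal abelian subalgebra of $\fr{k}$. The action of $\fr{t}^{\CC}$ on $\fr{s}^{\CC}$ is diagonalizable, so the elements of $\fr{t}^{\CC}$ have only finitely many distinct centralizers. Together with (F1), this shows that only finitely many sets $\Sigma_W$ arise from the non-zero elements of $\Gamma\cdot\fr{t}^{\CC}$ and the non-zero nilpotent elements of $\fr{d}$.

Let $X\in\Sigma$ commute with $0\neq W\in\fr{k}^{\CC}$. Write $W=Z+W_s+W_n$, where $Z$ is central in $\fr{k}^{\CC}$ and $W_s+W_n$ is a Jordan decomposition in $\fr{d}$. Then $Z+W_s$ lies in $\Gamma\cdot\fr{t}^{\CC}$, the element $W_n$ is nilpotent in $\fr{s}^{\CC}$, and the two commute. They are therefore the Jordan components of $W$ in $\fr{s}^{\CC}$, and $X$ commutes with both. At least one of them is non-zero, so $X$ lies in one of the finitely many sets above.\end{proof}

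\begin{theorem}\label{rigid} Let $\fr{k}$ be a compactly embedded subalgebra of $\fr{s}$, let $F\in\op{End}(\fr{s})$ and let $U\in\fr{s}$. Suppose that
\begin{equation}\label{hyp}FX+U\in\fr{k}+\fr{c}_{\fr{s}}(X)\quad\text{for all } X\in\fr{s}.\end{equation}
Then $U\in\fr{k}$, and there is an $\ad_{\fr{s}}$-equivariant $C\in\op{End}(\fr{s})$ such that $(F-C)\fr{s}\subseteq\fr{k}$.\end{theorem}

\begin{proof} We may assume that $\fr{k}\neq\fr{s}$. Let $\fr{s}_0$ be the largest ideal of $\fr{s}$ contained in $\fr{k}$, and let $\fr{s}_1$ be the complementary ideal. Then $\fr{k}=\fr{s}_0\oplus\fr{k}_1$, where $\fr{k}_1=\fr{k}\cap\fr{s}_1$ is compactly embedded in $\fr{s}_1$ and contains no non-zero ideal of $\fr{s}_1$. Write $X=X_0+X_1$ for the corresponding decomposition of $X\in\fr{s}^{\CC}$. Let $\pi:\fr{s}^{\CC}\to\fr{m}^{\CC}$ be the projection along $\fr{k}^{\CC}$, and extend $F$ complex linearly.

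Let $f_1,\dots,f_r$ be the invariants of $\fr{s}_1^{\CC}$ given by (F3), with degrees $d_j\geq2$. Put $\varphi_j(X)=(\nabla f_j)(X_1)$. Each $\varphi_j$ is an equivariant polynomial map from $\fr{s}^{\CC}$ to itself, homogeneous of degree $d_j-1$.

By (F2) and Lemma \ref{codim}, there is a Zariski open set $\Omega\subseteq\fr{s}^{\CC}$, with complement of codimension at least two, such that for $X\in\Omega$ the element $X_1$ is regular in $\fr{s}_1^{\CC}$ and commutes with no non-zero element of $\fr{k}_1^{\CC}$. For such $X$, the map $\pi$ kills the first summand of
\[\fr{c}(X)=\fr{c}_{\fr{s}_0^{\CC}}(X_0)\oplus\fr{c}_{\fr{s}_1^{\CC}}(X_1)\]
and is injective on the second. By (F3), the vectors $\pi\varphi_1(X),\dots,\pi\varphi_r(X)$ are a basis of $\pi(\fr{c}(X))$. Hence \eqref{hyp} gives
\[\pi(FX+U)\wedge\pi\varphi_1(X)\wedge\cdots\wedge\pi\varphi_r(X)=0\]
for all $X\in\Omega\cap\fr{s}$. This set is Zariski dense in $\fr{s}^{\CC}$, so the identity holds everywhere. It follows that there are unique functions $c_j:\Omega\to\CC$ with
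\begin{equation}\label{expansion}\pi(FX+U)=\sum_{j=1}^rc_j(X)\,\pi\varphi_j(X).\end{equation}
By Cramer's rule, the $c_j$ are regular functions on $\Omega$. Since the complement of $\Omega$ has codimension at least two, they extend to polynomials on $\fr{s}^{\CC}$. Thus \eqref{expansion} is an identity of polynomial maps. Its homogeneous components of degree zero and one are
\[\pi U=0,\qquad\pi FX=\pi C_0X,\qquad\text{where } C_0=\sum_{d_j=2}c_j(0)\varphi_j.\]
The map $C_0$ is linear and $\ad_{\fr{s}}$-equivariant. For $X\in\fr{s}$, define $CX$ to be the real part of $C_0X$. Then $C$ is $\ad_{\fr{s}}$-equivariant. Since $\pi$ and $F$ are real, we have $\pi(F-C)=0$.\end{proof}

The following refinement will be used for groups with non-compact center.

\begin{prop}\label{refined} Let $\fr{k}$ be a compactly embedded subalgebra of $\fr{s}$, let $F\in\op{End}(\fr{s})$ be $\ad_{\fr{k}}$-equivariant, and let $\fr{u}\subseteq\fr{s}$ be an $\ad_{\fr{k}}$-invariant subspace. Suppose that for all $X\in\fr{s}$ and $U\in\fr{u}$ there is $W\in\fr{k}$ with
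\[[W+FX+U,X]=0\quad\text{and}\quad[W,U]=0.\]
Then $\fr{u}\subseteq\fr{k}$, and there is an $\ad_{\fr{s}}$-equivariant $C\in\op{End}(\fr{s})$ such that $(F-C)\fr{s}$ is contained in $\fr{k}$ and commutes with $\fr{u}$.\end{prop}

\begin{proof} For each $U\in\fr{u}$, Theorem \ref{rigid} applies with $\fr{c}_{\fr{k}}(U)$ in place of $\fr{k}$. In particular $U\in\fr{k}$. Thus $\fr{u}$ is an ideal of the compact Lie algebra $\fr{k}$, and so it is the sum of a subspace of $\fr{z}(\fr{k})$ and some simple ideals $\fr{u}_1,\dots,\fr{u}_p$ of $\fr{k}$.

Choose $U\in\fr{u}$ with a non-zero component in each $\fr{u}_i$. For this $U$, Theorem \ref{rigid} gives an $\ad_{\fr{s}}$-equivariant $C$ such that $\fr{e}=(F-C)\fr{s}$ lies in $\fr{c}_{\fr{k}}(U)$. Since $F-C$ is $\ad_{\fr{k}}$-equivariant, $\fr{e}$ is an ideal of $\fr{k}$. It contains no $\fr{u}_i$, because $[\fr{u}_i,U]\neq\{0\}$. Hence $[\fr{e},\fr{u}_i]\subseteq\fr{e}\cap\fr{u}_i=\{0\}$ for all $i$, and so $[\fr{e},\fr{u}]=\{0\}$.\end{proof}

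\section{Isometry groups of reductive Lie groups}\label{seciso}

In this section we write $\fr{a}'=[\fr{a},\fr{a}]$ for any Lie algebra $\fr{a}$. The following lemma is a form of Ozeki's theorem (\cite{Oz}). We include a proof for completeness.

\begin{lemma}\label{ozeki} Let $\fr{b}$ be a compact Lie algebra and suppose that $\fr{b}=\fr{p}_1\oplus\fr{p}_2$ for two subalgebras $\fr{p}_1,\fr{p}_2$. Then $\fr{b}'$ has an ideal $\fr{j}$, isomorphic to $\fr{p}_1'$, such that $\fr{b}'=\fr{j}\oplus\fr{p}_2'$ and $\fr{j}\cap\fr{p}_2=\{0\}$.\end{lemma}

\begin{proof} We first recall that if a compact connected Lie group acts transitively on a simply connected manifold, then so does its commutator subgroup. Indeed, the orbits of the commutator subgroup are the fibers of a fibration over a torus. They are connected, so the torus is simply connected and hence a point.

Let $S$ be the simply connected compact group with Lie algebra $\fr{b}'$. Let $P_i\subseteq S$ be the connected subgroup with Lie algebra $\fr{p}_i'$, which is compact and semisimple. Let $\widehat P_i$ be the closure of the connected subgroup whose Lie algebra is the projection of $\fr{p}_i$ to $\fr{b}'$ along $\fr{z}(\fr{b})$. Then $\widehat P_i$ is the product of $P_i$ and a torus centralizing it, so its commutator subgroup is $P_i$.

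The orbit of $\widehat P_1$ through the origin of $S/\widehat P_2$ is open and closed, so $\widehat P_1$ is transitive on this simply connected manifold. By the first paragraph, $S=P_1\widehat P_2$. Hence $\widehat P_2$ is transitive on the simply connected manifold $S/P_1$, and the same argument gives $S=P_1P_2$. Thus $P_1\times P_2$ acts transitively on $S$ by left and right translations. The isotropy is discrete because $\fr{p}_1'\cap\fr{p}_2'=\{0\}$. Therefore
\[\mu:P_1\times P_2\to S,\qquad\mu(x,y)=xy^{-1},\]
is a covering, and hence a diffeomorphism. In particular $\fr{b}'=\fr{p}_1'\oplus\fr{p}_2'$, and $P_1,P_2$ are simply connected.

Decompose $P_1=R_1\times\cdots\times R_m$ and $P_2=R_{m+1}\times\cdots\times R_n$ into simple factors. The third homotopy group of a compact simple Lie group is $\mathbb Z$ (\cite{Bo}). Since $\mu$ induces an isomorphism on $\pi_3$, the group $S$ has exactly $n$ simple factors $S_1,\dots,S_n$, and the matrix of this isomorphism has non-zero determinant. Some term in the expansion of the determinant is non-zero. So we can number the $S_i$ in such a way that each projection $R_i\to S_i$ is non-trivial. The corresponding maps $\fr{r}_i\to\fr{s}_i$ are then injective. They are isomorphisms, because $\sum\dim\fr{r}_i=\sum\dim\fr{s}_i$.

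Put $\fr{j}=\fr{s}_1\oplus\cdots\oplus\fr{s}_m$, so that $\fr{j}\cong\fr{p}_1'$. The ideal $\fr{j}\cap\fr{p}_2'$ of $\fr{p}_2'$ contains no $\fr{r}_i$ with $i>m$, so it is zero. Counting dimensions gives $\fr{b}'=\fr{j}\oplus\fr{p}_2'$. Finally, $\fr{p}_2\cap\fr{b}'=\fr{p}_2\cap(\fr{p}_1'\oplus\fr{p}_2')=\fr{p}_2'$, and therefore $\fr{j}\cap\fr{p}_2=\{0\}$.\end{proof}

\begin{proof}[Proof of Theorem \ref{ideal}] Let $L$ be the identity component of the isometry group, and let $H$ be its isotropy group at the identity, which is compact. Regard $G$ as the subgroup of left translations. Then $L=HG$ and $\fr{l}=\fr{h}\oplus\fr{g}$. Write $\fr{g}=\fr{g}_{nc}\oplus\fr{g}_c$, where $\fr{g}_{nc}$ is the sum of the non-compact simple ideals and $\fr{g}_c$ is the sum of the center and the compact simple ideals.

For a finite-dimensional real representation $V$ of $L$, let $V_b$ be the invariant subspace of vectors with bounded $L$-orbit. It has two properties.
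\begin{enumerate}
\item[(1)] Every vector with bounded $G$-orbit lies in $V_b$, because $L=HG$.
\item[(2)] The image of $L$ in $\op{GL}(V_b)$ is a bounded group, so it preserves an inner product. In particular $\fr{g}_{nc}$ annihilates $V_b$, since a non-compact simple Lie algebra does not embed in $\fr{so}(V_b)$.
\end{enumerate}

We first show that $\fr{g}_{nc}$ is an ideal of $\fr{l}$. Let $d=\dim\fr{g}_{nc}$, and let $\omega\in\bigwedge^d\fr{l}$ span the line $\bigwedge^d\fr{g}_{nc}$. The group $G$ fixes $\omega$. By (1) and (2), $\fr{g}_{nc}$ annihilates the whole $L$-orbit of $\omega$. Thus $\fr{g}_{nc}$ normalizes every conjugate $\Ad_x\fr{g}_{nc}$, $x\in L$. Equivalently, every conjugate normalizes $\fr{g}_{nc}$. The sum $\fr{i}$ of the conjugates is an ideal of $\fr{l}$ containing $\fr{g}_{nc}$. Since $\fr{g}_{nc}$ is perfect, the Jacobi identity gives
\[[\fr{l},\fr{g}_{nc}]\subseteq[[\fr{l},\fr{g}_{nc}],\fr{g}_{nc}]\subseteq[\fr{i},\fr{g}_{nc}]\subseteq\fr{g}_{nc}.\]

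Next take $V=\fr{l}$ and put $\fr{b}=V_b$. This is an ideal of $\fr{l}$, and it contains $\fr{g}_c$ by (1). By (2), it is a compact Lie algebra and it commutes with $\fr{g}_{nc}$. In particular $\fr{b}\cap\fr{g}_{nc}=\{0\}$. The space
\[\fr{q}=\fr{b}\cap(\fr{g}_{nc}\oplus\fr{h})\]
is an $\Ad_H$-invariant subalgebra, and $\fr{b}=\fr{g}_c\oplus\fr{q}$. Lemma \ref{ozeki} gives an ideal $\fr{j}\cong\fr{g}_c'$ of $\fr{b}'$ with $\fr{j}\cap\fr{q}=\{0\}$ and $\fr{b}=\fr{j}+\fr{q}+\fr{z}(\fr{b})$. All derivations of the semisimple ideal $\fr{b}'$ are inner, so $\fr{j}$ is an ideal of $\fr{l}$.

Choose an $\Ad_H$-invariant complement $\fr{a}$ of $\fr{z}(\fr{b})\cap(\fr{j}\oplus\fr{q})$ in $\fr{z}(\fr{b})$. Then $\fr{b}=\fr{j}\oplus\fr{a}\oplus\fr{q}$, so $\dim\fr{a}=\dim\fr{z}(\fr{g})$. The space $\fr{a}$ commutes with $\fr{g}_c$ and $\fr{g}_{nc}$ and is normalized by $\fr{h}$, so it is an ideal of $\fr{l}$. Hence
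\[\fr{n}=\fr{g}_{nc}\oplus\fr{j}\oplus\fr{a}\]
is an ideal of $\fr{l}$ isomorphic to $\fr{g}$. The space $\fr{h}+\fr{n}$ contains $\fr{q}$, hence $\fr{b}$, and hence $\fr{g}$. So it equals $\fr{l}$, and the sum is direct by dimension.\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

\subsection{A preliminary result}
Let $g$ be a left-invariant metric on a connected reductive Lie group $G$, and keep the notation $L$, $H$, $\fr{n}$ of Section \ref{seciso}. Since $L$ is connected, $\fr{n}$ is $\Ad_H$-invariant. We write $\langle\ ,\ \rangle$ for the inner product on $\fr{n}\cong T_eG$, and we put
\[\fr{s}=[\fr{n},\fr{n}],\qquad\fr{z}=\fr{z}(\fr{n}),\qquad\fr{z}_0=\{Z\in\fr{z}:\langle Z,\fr{s}\rangle=0\}.\]
These three subspaces are $\Ad_H$-invariant, and $\fr{n}=\fr{s}\oplus\fr{z}$. Since $\fr{s}$ is semisimple, there is a unique homomorphism $\sigma:\fr{h}\to\fr{s}$ with
\[[D,X]=[\sigma(D),X],\qquad D\in\fr{h},\quad X\in\fr{s}.\]
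Its image $\fr{k}=\sigma(\fr{h})$ is compactly embedded in $\fr{s}$.

Let $N$ be the simply connected group with Lie algebra $\fr{n}$, equipped with the left-invariant metric defined by $\langle\ ,\ \rangle$. It acts on $G$ through the homomorphism $N\to L$. The orbit map
\begin{equation}\label{cover}p:N\to G,\qquad p(x)=x\cdot e,\end{equation}
is a local isometry defined on a complete manifold, so it is a Riemannian covering.

The next lemma uses the fact that $\fr{l}$ contains all Killing fields of $(G,g)$.

\begin{lemma}\label{flat} There is a linear map $\tau:\fr{k}\to\fr{h}$ such that $\sigma\circ\tau=\op{Id}$ and $[\tau(\fr{k}),\fr{z}_0]=\{0\}$.\end{lemma}

\begin{proof} It suffices to find, for each $D\in\fr{h}$, an element $D_1\in\fr{h}$ with $\sigma(D_1)=\sigma(D)$ and $[D_1,\fr{z}_0]=\{0\}$.

The orthogonal complement $\fr{n}_1$ of $\fr{z}_0$ in $\fr{n}$ contains $\fr{s}$, so it is an ideal of $\fr{n}$. The decomposition $\fr{n}=\fr{z}_0\oplus\fr{n}_1$ therefore gives a decomposition $N=N_0\times N_1$, both as a group and as a Riemannian manifold. The two summands are $\Ad_H$-invariant, so they also define two complementary $L$-invariant distributions on $G$. These lift under $p$ to the distributions tangent to the factors of $N$.

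Let $D^*$ be the Killing field on $G$ generated by $D$. The flow of its lift to $N$ consists of the isometric automorphisms with differentials $\exp(t\ad_D)|_{\fr{n}}$. These have the form $\alpha_0^t\times\alpha_1^t$. The component of $D^*$ in the second distribution is a vector field on $G$ whose lift generates the isometries $\op{id}\times\alpha_1^t$. It is thus a Killing field, and it vanishes at $e$. Since $(G,g)$ is complete, this field is generated by some $D_1\in\fr{h}$. The differential of its flow at $e$ shows that $\ad_{D_1}$ vanishes on $\fr{z}_0$ and agrees with $\ad_D$ on $\fr{n}_1\supseteq\fr{s}$.\end{proof}

\subsection{Proof of Theorem \ref{main}}
Naturally reductive manifolds are geodesic orbit. Conversely, assume that $(G,g)$ is a g.o. manifold, so that it is $L$-g.o. We will verify the hypothesis of Lemma \ref{criterion}(b).

Define a form $Q$ on $\fr{n}$ by taking the negative of the Killing form on $\fr{s}$, taking $\langle\ ,\ \rangle$ on $\fr{z}$, and setting $Q(\fr{s},\fr{z})=0$. It is non-degenerate and $\ad_{\fr{l}}$-invariant. Let $A\in\op{End}(\fr{n})$ be as in Lemma \ref{criterion}, so that $\langle AP,Y\rangle=Q(P,Y)$. For $X\in\fr{s}$ and $Z\in\fr{z}$, write the $\fr{s}$-component of $A(X+Z)$ as $FX+TZ$, with linear maps $F:\fr{s}\to\fr{s}$ and $T:\fr{z}\to\fr{s}$. The operator $A$ commutes with $\ad_{\fr{h}}$. Hence $F$ is $\ad_{\fr{k}}$-equivariant and
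\begin{equation}\label{equivT}T[D,Z]=[\sigma(D),TZ],\qquad D\in\fr{h},\quad Z\in\fr{z}.\end{equation}
In particular, $\fr{u}=T\fr{z}$ is $\ad_{\fr{k}}$-invariant. We also have
\begin{equation}\label{kerT}\ker T\subseteq\fr{z}_0.\end{equation}
Indeed, if $TZ=0$, then $AZ\in\fr{z}$ and $\langle AZ,Y\rangle=Q(Z,Y)=\langle Z,Y\rangle$ for all $Y\in\fr{z}$. So $AZ=Z$, and $\langle Z,\fr{s}\rangle=Q(Z,\fr{s})=0$.

For $P=X+Z$, the components of \eqref{goeq} in $\fr{s}$ and $\fr{z}$ are
\begin{equation}\label{system}[\sigma(D)+FX+TZ,X]=0,\qquad[D,Z]=0.\end{equation}
By Lemma \ref{criterion}(a), this system has a solution $D\in\fr{h}$ for every $X$ and $Z$. By \eqref{equivT}, any solution satisfies $[\sigma(D),TZ]=0$. Thus Proposition \ref{refined} applies. It shows that $T\fr{z}\subseteq\fr{k}$, and it gives an $\ad_{\fr{s}}$-equivariant $C$ such that $(F-C)\fr{s}$ lies in $\fr{k}$ and commutes with $T\fr{z}$. With $\tau$ as in Lemma \ref{flat}, define
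\[W(P)=-(F-C)X-TZ\in\fr{k},\qquad D(P)=\tau(W(P))\in\fr{h}.\]

We claim that $D(P)$ solves \eqref{system}. The first equation becomes $[CX,X]=0$, which is \eqref{centroid}. For the second, \eqref{equivT} gives
\[T[D(P),Z]=[W(P),TZ]=0,\]
so $[D(P),Z]\in\fr{z}_0$ by \eqref{kerT}. On the other hand, for $Y\in\fr{z}_0$ the choice of $\tau$ gives
\[\langle[D(P),Z],Y\rangle=-\langle Z,[D(P),Y]\rangle=0.\]
Therefore $[D(P),Z]=0$, which proves the claim. Since $D(P)$ is linear in $P$, Lemma \ref{criterion}(b) shows that $(G,g)$ is $L$-naturally reductive.\qed

\section{Explicit form of the metrics and applications}\label{secappl}

\begin{proof}[Proof of Theorem \ref{GK}] We saw in Section \ref{secprel} that (ii) implies (i).

Assume (i). Write $\fr{g}=\fr{s}\oplus\fr{z}$ with $\fr{s}=[\fr{g},\fr{g}]$ and $\fr{z}=\fr{z}(\fr{g})$. The projection $\bar{\fr{k}}$ of $\fr{k}$ to $\fr{s}$ is compactly embedded. For $X\in\fr{s}$ and $Z\in\fr{z}$, let $FX+TZ$ be the $\fr{s}$-component of $\Lambda^{-1}(X+Z)$. Equation \eqref{goeqK} gives
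\[FX+TZ\in\bar{\fr{k}}+\fr{c}_{\fr{s}}(X).\]
By Theorem \ref{rigid}, we have $T\fr{z}\subseteq\bar{\fr{k}}$ and $(F-C)\fr{s}\subseteq\bar{\fr{k}}$ for some $\ad_{\fr{s}}$-equivariant $C$. Extend $C$ by zero on $\fr{z}$. Then $E=\Lambda^{-1}-C$ takes values in $\bar{\fr{k}}+\fr{z}=\fr{k}+\fr{z}$, which is (iii).

Assume (iii). Choose a linear map $W:\fr{g}\to\fr{k}$ such that $W(P)+EP\in\fr{z}$ for all $P$. Then $[W(P)+\Lambda^{-1}P,P]=[CP,P]=0$, and (ii) follows from Lemma \ref{criterion}(b).\end{proof}

\begin{proof}[Proof of Corollary \ref{simple}] Let $K$ be the connected subgroup with Lie algebra $\fr{k}$. By \cite{Ot}, every isometry in the identity component of the isometry group is a product of a left and a right translation. Hence $(G,g)$ is a g.o. manifold if and only if it is $G\times K$-g.o.

The $\ad_{\fr{g}}$-equivariant endomorphisms of a compact simple Lie algebra are scalar. So condition (iii) of Theorem \ref{GK} says that $\Lambda^{-1}-c\op{Id}$ takes values in $\fr{k}$ for some $c\in\mathbb R$. This operator is $Q$-symmetric, so the condition holds exactly when $\Lambda$ acts as a scalar on $\fr{m}$. In that case $\Lambda$ preserves $\fr{k}$, and its $\ad_{\fr{k}}$-equivariance gives \eqref{DZ}. Conversely, for a metric of the form \eqref{DZ}, $\Lambda$ acts as a scalar on $\fr{m}$.\end{proof}

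\begin{proof}[Proof of Corollary \ref{einstein}] Compact Lie groups are reductive, so Theorem \ref{main} applies.\end{proof}

For compact and for semisimple groups, Theorem \ref{GK} accounts for all left-invariant g.o. metrics up to local isometry.

\begin{corol}\label{classification} Let $G$ be a connected Lie group that is compact or semisimple, with universal covering group $\widetilde G$, and let $g$ be a left-invariant g.o. metric on $G$. Then there are a connected Lie subgroup $K$ of $\widetilde G$ and a $\widetilde G\times K$-invariant metric $g_1$ on $\widetilde G$, satisfying condition \emph{(iii)} of Theorem \ref{GK}, such that $(\widetilde G,g_1)$ is isometric to the universal Riemannian cover of $(G,g)$.\end{corol}

\begin{proof} We use the notation of Section \ref{secmain}. By \eqref{cover}, the universal Riemannian cover is $N$, and $N\cong\widetilde G$ because $\fr{n}\cong\fr{g}$. If $G$ is semisimple, then $\fr{z}=\{0\}$. If $G$ is compact, then so is $L$, and the abelian ideal $\fr{z}$ is central in $\fr{l}$. In both cases $\ad_D=\ad_{\sigma(D)}$ on all of $\fr{n}$, for every $D\in\fr{h}$. Let $K\subseteq N$ be the connected subgroup with Lie algebra $\sigma(\fr{h})$. The metric on $N$ is $N\times K$-invariant, and \eqref{goeq} turns into \eqref{goeqK}. So this metric is $N\times K$-g.o., and Theorem \ref{GK} applies.\end{proof}

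We end with an example in which the outer derivations allowed in Section \ref{secmain} do occur. For naturally reductive spaces of this dimension, see \cite{AFF}.

\begin{example}\label{outer} \upshape Let $G=SU(2)\times\mathbb R^3$. Identify $\mathbb R^3$ with $\fr{su}(2)$ as a Euclidean space, and let $Q$ be the product inner product on $\fr{g}$. For $0<\varepsilon<1$ define a left-invariant metric by
\[\Lambda^{-1}(X,Z)=(X+\varepsilon Z,\ \varepsilon X+Z).\]
The group $H=SO(3)$ acts on $G$ by isometric automorphisms, rotating both factors simultaneously. For $L=G\rtimes H$ and $P=(X,Z)$, equation \eqref{goeq} has the linear solution $D=-\varepsilon Z\in\fr{su}(2)\cong\fr{h}$. Hence the metric is naturally reductive. However, no non-zero inner derivation of $\fr{g}$ commutes with $\Lambda$, and $[\Lambda^{-1}P,P]=(\varepsilon[Z,X],0)$ does not vanish identically. By \eqref{goeqK}, the metric is not $G\times K$-g.o. for any subgroup $K$ of $G$.\end{example}

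\end{document}
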